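# A short proof of Sammartano's theorem on the blowup algebras of rational normal scrolls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sammartano determined the equations of the Rees ring and the special fiber ring of every rational normal scroll, and proved that they form quadratic Gröbner bases. We give an elementary proof of the full theorem by showing directly that the standard monomials are linearly independent. The proof treats both rings and all ground fields at once. It uses no Hilbert functions, S-pairs, computer calculations or earlier results on scrolls.

## 1. The theorem

Let $K$ be a field, let $n_1,\dots,n_d$ be positive integers, and put $R=K[x_{i,j}: 1\le i\le d,\ 0\le j\le n_i]$. The ideal $I\subset R$ of the rational normal scroll of type $(n_1,\dots,n_d)$ is generated by the $2$-minors of the matrix $X$ with columns
$$\begin{pmatrix}x_{i,j-1}\\ x_{i,j}\end{pmatrix},\qquad 1\le i\le d,\quad 1\le j\le n_i .$$

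Rename the variables $x_1,\dots,x_N$, listing them by increasing $j$ and, for equal $j$, by increasing $i$. Thus $x_1,\dots,x_d$ are the variables $x_{i,0}$. Put $C=\{d+1,\dots,N\}$. For $b\in C$ with $x_b=x_{i,j}$, define the *predecessor* $b'$ by $x_{b'}=x_{i,j-1}$. Then
$$b'<b,\qquad\text{and}\qquad a<b\ \Longrightarrow\ a'<b'\qquad(a,b\in C).\tag{1}$$
The columns of $X$ are the vectors $(x_{b'},x_b)^{\mathsf T}$ for $b\in C$, and its minors are $f_{\alpha\beta}=x_{\alpha'}x_\beta-x_{\beta'}x_\alpha$.

Let $S=R[T_{\alpha\beta}:\alpha<\beta\text{ in }C]$, and let $J$ be the kernel of the $R$-algebra map
$$S\to R[t],\qquad T_{\alpha\beta}\mapsto tf_{\alpha\beta}.$$
The Rees ring $R[It]$ is $S/J$. The special fiber ring $K[f_{\alpha\beta}]$ is $K[T]/(J\cap K[T])$.

For increasing triples and quadruples of elements of $C$, define
$$
\begin{aligned}
L_{\alpha\beta\gamma}&=x_{\alpha'}T_{\beta\gamma}-x_{\beta'}T_{\alpha\gamma}+x_{\gamma'}T_{\alpha\beta},\\
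M_{\alpha\beta\gamma}&=x_{\alpha}T_{\beta\gamma}-x_{\beta}T_{\alpha\gamma}+x_{\gamma}T_{\alpha\beta},\\
P_{\alpha\beta\gamma\delta}&=T_{\alpha\beta}T_{\gamma\delta}-T_{\alpha\gamma}T_{\beta\delta}+T_{\alpha\delta}T_{\beta\gamma},\\
Q_{\alpha\beta\gamma\delta}&=T_{\alpha'\beta'}T_{\gamma\delta}-T_{\alpha'\gamma'}T_{\beta\delta}+T_{\alpha'\delta'}T_{\beta\gamma}
+T_{\beta'\gamma'}T_{\alpha\delta}-T_{\beta'\delta'}T_{\alpha\gamma}+T_{\gamma'\delta'}T_{\alpha\beta}.
\end{aligned}
$$
The polynomial $Q_{\alpha\beta\gamma\delta}$ is defined only when $\alpha',\beta',\gamma',\delta'\in C$. Let $\mathcal G$ be the set of all these polynomials.

We have $\mathcal G\subset J$. The $P$'s are the Plücker relations. The $L$'s and $M$'s come from expanding $3\times3$ determinants with a repeated row. The $Q$'s come from Laplace expansion, along the first two rows, of the $4\times4$ determinant with columns $(x_{b''},x_{b'},x_{b'},x_b)^{\mathsf T}$ for $b=\alpha,\beta,\gamma,\delta$. This determinant also has a repeated row.

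**Theorem** (Sammartano [9, Main Theorem]). *The set $\mathcal G$ minimally generates $J$, and the $P$'s and $Q$'s minimally generate $J\cap K[T]$. For a suitable term order, both generating sets are Gröbner bases with squarefree leading monomials.*

With the convention $T_{\beta\alpha}=-T_{\alpha\beta}$, all four expressions are alternating in their indices. So our numbering of the columns changes the variables and polynomials of [9] only by signs.

### Previous proofs

Conca, Herzog and Valla [4] treated balanced scrolls, those with $|n_i-n_j|\le1$, using Sagbi bases. Bruns, Conca and Varbaro [2] proved that every scroll ideal has linear powers and is of fiber type, and that the Betti numbers of its powers depend only on $d$ and $N$.

Sammartano's proof [9] builds on both papers. For the fiber ring, it classifies the facets of a simplicial complex, counts them with Catalan trapezoids, and compares the count with the multiplicity known from [2, 4]. For the Rees ring, it obtains generation from the fiber type property and then applies Buchberger's criterion. That step uses six families of syzygies and a computer verification in characteristic zero, which is transferred to other fields by [2].

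Lin and Shen [7] used Sammartano's complex to show that the fiber ring is Cohen–Macaulay. Ramkumar and Sammartano [8] proved that both rings are Koszul and Cohen–Macaulay for a larger class of ideals, by an argument that is shorter even for scrolls. They degenerate to one special ideal, using [2] and the Kronecker–Weierstrass classification, and construct Gröbner bases for the blowup algebras of that ideal by the methods of [9].

### What is new

The theorem is Sammartano's. So are the arrangement of columns, the multigrading and the choice of leading monomials used in Section 2. What is new is the proof that these monomials generate the initial ideal.

We replace the first row of $X$ by independent variables, and identify monomials that cannot cancel when the first row is substituted back (Lemma 3). Lemmas 1 and 2 show that any supposed relation among standard monomials would produce such a monomial. The only Gröbner basis theory needed is the division algorithm.

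Lemma 2 is a variant of the classical independence of noncrossing bracket monomials, which goes back to Kempe [6]; see also [5]. We prove the version we need. Viewing matrix entries as minors by adjoining a unit column is also classical; see [3].

## 2. The standard monomials

### Chords

Call an index in $\{1,\dots,N\}$ *nonterminal* if it equals $b'$ for some $b\in C$, and *terminal* otherwise. Place the points of $V=\{0,1,\dots,N\}$ on a circle in the following order:

> $0$, then the nonterminal indices in increasing order, then the terminal indices in decreasing order.

Since all $n_i\geq1$, this list begins $0,1,\dots,d$. An *arc* is a set of cyclically consecutive points of $V$, possibly empty.

Draw $T_{\alpha\beta}$ as the chord joining $\alpha$ and $\beta$, and draw $x_b$ as the chord joining $0$ and $b$. A monomial of $S$ is then a multiset of chords. Two chords *cross* if they have four distinct endpoints that alternate around the circle. A monomial is *noncrossing* if no two of its chords cross. A chord lies *within* a subset of $V$ if both its endpoints belong to that subset.

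For $g\in C$ put
$$A_g=\{0\}\cup\{b': b\in C,\ b<g\},\qquad B_g=\{g+1,\dots,N\}.$$
By (1), $A_g$ is an initial part of the list above, so it is an arc. The set $B_g$ is an arc because the list first increases and then decreases. The two arcs are disjoint, since all elements of $A_g$ are less than $g$.

For example, the scroll of type $(1,5)$ has
$$X=\left(\begin{array}{c|ccccc}x_1&x_2&x_4&x_5&x_6&x_7\\ x_3&x_4&x_5&x_6&x_7&x_8\end{array}\right).$$
Its circle reads $0,1,2,4,5,6,7,8,3$, and we have $A_6=\{0,1,2,4\}$ and $B_6=\{7,8\}$.

### The term order

Grade $S$ by $\mathbb Z^N$, setting
$$\operatorname{mdeg}x_b=e_b,\qquad \operatorname{mdeg}T_{\alpha\beta}=e_\alpha+e_\beta .$$
Order $\mathbb Z^N$ lexicographically, so that a vector is positive when its first nonzero coordinate is positive. For $b\in C$ put $w_b=e_{b'}-e_b$. By (1), the first nonzero coordinate of $w_b$ is a $1$ in position $b'$, and this position increases with $b$. Therefore, for integers $r_b$ not all zero,
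$$\sum_{b\in C}r_bw_b>0\quad\text{whenever the first nonzero }r_b\text{ is positive.}\tag{2}$$
In particular, $w_a>w_b$ when $a<b$.

Compare monomials of $S$ first by multidegree, then by the total Euclidean length of their chords, and finally by any fixed term order. This defines a term order.

The three terms of $P_{\alpha\beta\gamma\delta}$ are the three ways of pairing the points $\alpha,\beta,\gamma,\delta$ by chords, and they have equal multidegree. The same holds for $M_{\alpha\beta\gamma}$ and the points $0,\alpha,\beta,\gamma$. By the triangle inequality, the diagonals of a convex quadrilateral are together longer than either pair of opposite sides. Hence
$$\text{the leading monomial of each }P\text{ and each }M\text{ is its crossing pair of chords.}\tag{3}$$

The terms of $L_{\alpha\beta\gamma}$ have multidegrees $e_\alpha+e_\beta+e_\gamma+w_a$, where $a$ is the index carrying a prime. The terms of $Q_{\alpha\beta\gamma\delta}$ have multidegrees $e_\alpha+e_\beta+e_\gamma+e_\delta+w_a+w_b$, where $a,b$ are the two indices carrying primes. Since $w_b$ decreases with $b$,
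$$\operatorname{in}(L_{\alpha\beta\gamma})=x_{\alpha'}T_{\beta\gamma},\qquad \operatorname{in}(Q_{\alpha\beta\gamma\delta})=T_{\alpha'\beta'}T_{\gamma\delta}.\tag{4}$$

Call a monomial of $S$ *standard* if it is divisible by none of the monomials (3) and (4).

**Lemma 1.** *Let $m$ be a standard monomial. Then $m$ is noncrossing, and there is $g\in C$ such that no chord of $m$ lies within $A_g$ or within $B_g$.*

*Proof.* The chords $x_1,\dots,x_d$ cross nothing, because they lie within the arc $\{0,\dots,d\}$, which contains no endpoint of any $T_{\alpha\beta}$. So every crossing pair has its four endpoints in $\{0\}\cup C$ and is one of the monomials (3). Thus $m$ is noncrossing.

Let $g\in C$ be largest such that no chord of $m$ lies within $A_g$. It exists because $A_{d+1}=\{0\}$. Suppose that $m$ has a chord $T_{\gamma\delta}$ within $B_g$, so that $g<\gamma<\delta$. Then $g<N$, and by maximality $m$ has a chord within $A_{g+1}=A_g\cup\{g'\}$. This chord must end at $g'$, so it is either $x_{g'}$, or $T_{b'g'}$ with $b<g$ and $b'\in C$. Accordingly, $m$ is divisible by $\operatorname{in}(L_{g\gamma\delta})$ or by $\operatorname{in}(Q_{bg\gamma\delta})$, a contradiction. ∎

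## 3. Freeing the first row

Introduce new variables $y_b$ for $b\in C$, with $\operatorname{mdeg}y_b=e_b$. Consider the $R$-algebra maps
$$S\xrightarrow{\ \varphi\ }R[y]\xrightarrow{\ \rho\ }R,\qquad \varphi(T_{\alpha\beta})=y_\alpha x_\beta-y_\beta x_\alpha,\qquad \rho(y_b)=x_{b'}.$$
Then $\rho\varphi(T_{\alpha\beta})=f_{\alpha\beta}$. The map $\varphi$ preserves multidegrees, and $\rho$ sends monomials to monomials. With the conventions $y_0=1$ and $x_0=0$, the map $\varphi$ sends every chord with endpoints $a,b$ to $\pm(y_ax_b-y_bx_a)$.

For $g\in C$ define the ideal
$$\mathfrak p_g=(x_a:a\in A_g)+(y_b:b\in B_g)\subset R[y].$$
A chord within $A_g$ or within $B_g$ is mapped by $\varphi$ into $\mathfrak p_g$.

**Lemma 2.** *Fix $g\in C$. As $m$ ranges over the noncrossing monomials with no chord within $A_g$ or within $B_g$, the polynomials $\varphi(m)$ are linearly independent modulo $\mathfrak p_g$.*

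*Proof.* The sets $\{0\}\subseteq A_g\subseteq V\setminus B_g\subseteq V$ are nested arcs. Starting from $0$ and adding one adjacent point at a time, we can therefore enumerate $V$ so that every initial segment is an arc, $A_g$ comes first, and $B_g$ comes last. Call the earlier endpoint of a chord in this enumeration its *tail*, and the later one its *head*.

The quotient $R[y]/\mathfrak p_g$ is a polynomial ring in the surviving variables. Give it a lexicographic order in which all $y$'s exceed all $x$'s, and $y_a>y_b$ when $a$ is earlier than $b$.

Take a chord with tail $a$ and head $b$ that lies within neither $A_g$ nor $B_g$. Then $b\notin A_g$ and $a\notin B_g$. So $y_ax_b$ survives in the quotient, and it is the leading monomial of the image of the chord. Hence the image of $m$ has leading monomial
$$\prod_{\text{chords of }m}y_{\text{tail}}\,x_{\text{head}}.$$
This monomial determines the multiset of heads. It also determines the multiset of tails, including those at $0$, because there are as many tails as heads. We show that these two multisets determine $m$. The images will then have distinct leading monomials, and so be independent.

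Assume $m\ne1$. Let $b$ be the earliest head, and let $U$ be the set of points earlier than $b$. Both $U$ and $U\cup\{b\}$ are arcs, so we can walk around the circle from $b$ in a direction that traverses all of $U$ first. Let $a$ be the first tail met after leaving $b$. The points $a$ and $b$ have been found from the two multisets alone. We claim that they are joined by a chord of $m$.

Some chord of $m$ has head $b$. Its tail $p$ lies in $U$, and hence so does $a$. Some chord of $m$ has tail $a$. Its head $q$ lies outside $U$, by the choice of $b$. If $p\ne a$ and $q\ne b$, then the walk meets $b,a,p,q$ in this order, and these two chords cross. So $p=a$ or $q=b$, which proves the claim.

Remove one copy of the chord joining $a$ and $b$, and conclude by induction on the number of chords. ∎

The next lemma is the key step.

**Lemma 3.** *Let $g\in C$. Let $\mu\ne\nu$ be monomials of $R[y]$ with the same total degree in the $y$'s and with $\rho(\mu)=\rho(\nu)$. If $\mu\notin\mathfrak p_g$, then $\operatorname{mdeg}\nu>\operatorname{mdeg}\mu$.*

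*Proof.* Let $r_b$ be the exponent of $y_b$ in $\mu$ minus its exponent in $\nu$. Since $\rho(\mu)=\rho(\nu)$,
$$\nu=\mu\prod_{b\in C}\Big(\frac{x_{b'}}{y_b}\Big)^{r_b}.$$
The $r_b$ are not all zero, and their sum is zero.

For $b<g$, the variable $x_{b'}$ does not divide $\mu$. Its exponent in $\nu$ is therefore $r_b$, so $r_b\ge0$. For $b>g$, the variable $y_b$ does not divide $\mu$, so $r_b\le0$.

If the first nonzero $r_b$ were negative, we would have $b\ge g$. All later entries would then be $\le0$, and the sum would be negative. So the first nonzero $r_b$ is positive, and (2) gives
$$\operatorname{mdeg}\nu-\operatorname{mdeg}\mu=\sum_{b\in C} r_bw_b>0.\qquad ∎$$

## 4. Proof of the theorem

**The standard monomials are linearly independent modulo $J$.** Suppose that $F\in J$ is a nonzero linear combination of standard monomials. The ideal $J$ is homogeneous for the degree in the $T$'s, so we may assume that all terms of $F$ have the same $T$-degree $k$. Then $\rho\varphi(F)=0$, and every monomial of $\varphi(F)$ has degree $k$ in the $y$'s.

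Let $F_0$ be the sum of the terms of $F$ of largest multidegree. Choose a monomial $m$ of $F_0$, and choose $g$ for $m$ as in Lemma 1. All monomials of $F_0$ are noncrossing. Those with a chord within $A_g$ or within $B_g$ are mapped by $\varphi$ into $\mathfrak p_g$. The others, which include $m$, have independent images modulo $\mathfrak p_g$ by Lemma 2. Hence $\varphi(F_0)\notin\mathfrak p_g$, and $\varphi(F_0)$ contains a monomial $\mu\notin\mathfrak p_g$.

Since $\varphi$ preserves multidegrees, $\mu$ occurs in $\varphi(F)$, and no monomial of $\varphi(F)$ has larger multidegree. By Lemma 3, no other monomial of $\varphi(F)$ has the same image under $\rho$. So $\rho(\mu)$ occurs in $\rho\varphi(F)$ with nonzero coefficient. This contradicts $\rho\varphi(F)=0$.

**Gröbner bases.** Divide any element of $J$ by $\mathcal G$. The remainder lies in $J$ and is a linear combination of standard monomials, so it is zero. Thus $\mathcal G$ is a Gröbner basis of $J$, and in particular generates $J$.

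The leading monomial of a nonzero element of $J\cap K[T]$ is therefore divisible by the leading monomial of a member of $\mathcal G$. As it involves no $x$'s, that member is a $P$ or a $Q$. So the $P$'s and $Q$'s form a Gröbner basis of $J\cap K[T]$. All the monomials (3) and (4) are squarefree.

**Minimality.** The monomials (4) are noncrossing. For $L_{\alpha\beta\gamma}$, the two chords lie within the disjoint arcs $A_{\alpha+1}$ and $B_\alpha$. For $Q_{\alpha\beta\gamma\delta}$, they lie within the disjoint arcs $A_{\beta+1}$ and $B_\beta$. So the monomials (4) differ from the monomials (3). The $T$-degree distinguishes $L$ from $Q$ and $M$ from $P$. Within each of the four families, the leading monomial determines the indices; for $Q$, use $\alpha'<\beta'<\gamma<\delta$.

The members of $\mathcal G$ thus have distinct leading monomials, and so are linearly independent. They are all quadrics in the variables $x$ and $T$, so none lies in the ideal generated by the others. Both generating sets are therefore minimal. ∎

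**Remarks.**

1. The independence of the standard monomials is a statement about the monomials (3) and (4) alone. So the theorem holds for every term order that selects these leading monomials. This includes the order of [9, Section 2]: when $n_1\le\dots\le n_d$, the columns there are arranged in our circular order and the leading monomials are the same.

2. As in [9], both rings are Koszul, because they are defined by Gröbner bases of quadrics. The form of $\mathcal G$ shows that $I$ is of fiber type. Blum [1, Corollary 3.6] proved that if an ideal generated in one degree has a Koszul Rees ring, then all its powers have linear resolutions. For scrolls, these two results of [2] are thus consequences of the proof above.

## References

[1] S. Blum, *Subalgebras of bigraded Koszul algebras*, J. Algebra 242 (2001), 795–809.

[2] W. Bruns, A. Conca, M. Varbaro, *Maximal minors and linear powers*, J. Reine Angew. Math. 702 (2015), 41–53; arXiv:1203.1776.

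[3] W. Bruns, U. Vetter, *Determinantal Rings*, Lecture Notes in Mathematics 1327, Springer, 1988.

[4] A. Conca, J. Herzog, G. Valla, *Sagbi bases with applications to blow-up algebras*, J. Reine Angew. Math. 474 (1996), 113–138.

[5] B. Howard, J. Millson, A. Snowden, R. Vakil, *The ideal of relations for the ring of invariants of n points on the line*, J. Eur. Math. Soc. 14 (2012), 1–60.

[6] A. B. Kempe, *On regular difference terms*, Proc. London Math. Soc. 25 (1894).

[7] K.-N. Lin, Y.-H. Shen, *Fiber cones of rational normal scrolls are Cohen–Macaulay*, arXiv:2009.03484.

[8] R. Ramkumar, A. Sammartano, *On Rees algebras of 2-determinantal ideals*, J. London Math. Soc. (2024); arXiv:2210.12668.

[9] A. Sammartano, *Blowup algebras of rational normal scrolls*, Trans. Amer. Math. Soc. 373 (2020), 797–818; arXiv:1610.03931.
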